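\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Ddb}{\mathbb{D}}
\newcommand{\Edb}{\mathbb{E}}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of the dilation theorem]{A direct proof of the dilation theorem for Ritt operators on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and let $T$ be a Ritt operator on $L^p(\Omega)$. Arhancet and Le Merdy proved that three properties are equivalent: $T$ and $T^*$ satisfy square function estimates; $T$ is $R$-Ritt and has a loose dilation; $T$ is $R$-Ritt and $p$-polynomially bounded. We give a short proof which uses neither $H^\infty$-calculus, nor fractional powers, nor contour integrals. The dilation is read off from the doubly indexed family $T^{i+j}(I-T)x$, and the square function estimates come from a factorization of $T^k(I-T)$ on dyadic blocks. Apart from basic facts on $L^p$-spaces, only the Khintchine--Kahane inequalities and the scalar Marcinkiewicz multiplier theorem are quoted. The argument applies to any bounded operator $T$.
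\end{abstract}

\maketitle

\section{Introduction}

Fix a measure space $(\Omega,\mu)$, an exponent $1<p<\infty$ and its conjugate $p'$. To a bounded operator $T$ on $L^p(\Omega)$ one attaches the square function
\[
\norm{x}_{T,1}\,=\,\Bignorm{\Bigl(\sum_{k=1}^\infty k\,\bigl\vert T^kx-T^{k-1}x\bigr\vert^2\Bigr)^{\frac12}}_{L^p},\qquad x\in L^p(\Omega).
\]
We are concerned with the pair of estimates
\begin{equation}\label{1SFE}
\norm{x}_{T,1}\lesssim\norm{x}_{L^p},\qquad \norm{y}_{T^*,1}\lesssim\norm{y}_{L^{p'}}
\qquad\bigl(x\in L^p(\Omega),\ y\in L^{p'}(\Omega)\bigr).
\end{equation}
The main result of Arhancet and Le Merdy \cite[Thm.~4.8]{ALM} says that a Ritt operator satisfies (\ref{1SFE}) exactly when it is $R$-Ritt and has a loose dilation, that is, a factorization $T^n=QU^nJ$, $n\geq0$, in which $U$ generates a bounded group on another $L^p$-space. It also says that the dilation can be replaced in this statement by $p$-polynomial boundedness. Definitions are recalled in Sections 2 and 4. The theorem is a discrete counterpart of a result of Fr\"ohlich and Weis \cite{FW}.

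The proof in \cite{ALM} has two long parts. To build the dilation, one first shows that $\norm{\ }_{T,1}$ is equivalent to a square function involving $(I-T)^{1/2}$ \cite[Thm.~3.3]{ALM}. This takes contour integrals, Gaussian averages, estimates for matrices of Hilbert type and two approximation steps. To come back to (\ref{1SFE}), one constructs an $H^\infty$-calculus for $I-T$ on sectors of angle larger than $\frac\pi2$ and then applies the main results of Le Merdy \cite{LM}. These involve lowering the angle, passing to a Stolz domain, and deriving square function estimates from the calculus. Later, Arhancet, Fackler and Le Merdy \cite{AFL} showed that $U$ can be taken to be a positive isometry, and Haak \cite{H} proposed a shorter approach to the results of \cite{LM}. Extensions to commuting families can be found in \cite{Ar,LMR}. All these papers work with $H^\infty$-calculus, and the dilations in \cite{AFL,Ar,LMR} rest on square functions of fractional order.

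The purpose of this note is to prove the whole theorem without these tools. Each of the two long parts is replaced by an algebraic identity. Write $D_k=T^k(I-T)$. The first identity is
\begin{equation}\label{1Count}
\sum_{k\geq0}(k+1)\vert D_kx\vert^2\,=\,\sum_{i,j\geq0}\vert D_{i+j}x\vert^2 .
\end{equation}
The right-hand side carries no weight, and replacing $x$ by $Tx$ shifts the index $i$. So the given square function already provides a dilation. The second identity is
\begin{equation}\label{1Factor}
mD_k\,=\,T^{k-2m+2}\,\bigl(T^{m-1}+mD_{m-1}\bigr)^2\,\psi_m(T),
\qquad \psi_m(z)=\frac{m(1-z)}{(1+m(1-z))^2},
\end{equation}
valid for power bounded $T$ and integers $m\geq 1$, $k\geq 2m-2$. The factors in front of $\psi_m(T)$ are made of the very operators that define the $R$-Ritt property, and the sums $\sum_j\pm\psi_{2^j}$ are Marcinkiewicz multipliers. This gives (\ref{1SFE}).

Several ingredients come from earlier work. Pairing a square function of $T$ with one of $T^*$ to obtain a dilation, with a correction by $I+T$, is the scheme of \cite{FW,ALM}. The use of transference and of the Marcinkiewicz theorem is also taken from \cite{ALM}, and the Bernoulli shift from \cite[Section 4]{AFL}. On Hilbert space, it is a known observation that $T$ is contractive for $\norm{\ }_{T,1}$ (see \cite{LM}), and (\ref{1Count}) makes a dilation of this contraction explicit. That (\ref{1SFE}) forces the $R$-Ritt property is due to Le Merdy \cite[Section 5]{LM}; see \cite{H} for a version with no a priori Ritt assumption and \cite{KP} for related summation arguments. Dyadic sums with signs go back at least to Kalton and Weis \cite{KW}, and square functions are compared through $R$-bounded factors in \cite{LM1,ALM}. Our contribution is the use of (\ref{1Count}) and (\ref{1Factor}) to bypass the intermediate theory. We have not found this route in the literature, but we could not consult the monograph of Le Merdy cited in \cite{LMR}.

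Section 2 fixes the background on $R$-boundedness. Section 3 contains two propositions on square functions. The dilation is constructed in Section 4, which ends with the main result, Theorem \ref{4Main}. No result of the papers discussed above is used in the proofs.

\medskip
We close with some notation. Scalars are complex, and adjoints refer to the bilinear pairing $\langle x,y\rangle=\int_\Omega xy\,d\mu$. The open unit disc is $\Ddb$ and the unit circle is $\Tdb$. We write $a\lesssim b$ when $a\leq Cb$ for a constant $C$ independent of the vectors involved and of their number, and $a\approx b$ when $a\lesssim b\lesssim a$.

\section{Preliminaries on $R$-boundedness}

Let $(\varepsilon_i)$ be independent Rademacher variables and let $\Edb$ denote expectation. By the Khintchine--Kahane inequalities \cite[Thm.~11.1]{DJT}, for finite families $(h_i)$ in a Banach space, the averages $(\Edb\norm{\sum_i\varepsilon_ih_i}^q)^{1/q}$, $1\leq q<\infty$, are equivalent to one another, with constants depending only on the exponents. In a Hilbert space $H$, the average with $q=2$ equals $(\sum_i\norm{h_i}^2)^{1/2}$. Integrating over $\Omega$, we get
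\begin{equation}\label{2Kh}
\Bigl(\Edb\,\Bignorm{\sum_i\varepsilon_if_i}^p_{L^p(\Omega;H)}\Bigr)^{\frac1p}\,\approx\,
\Bignorm{\Bigl(\sum_i\norm{f_i}_H^2\Bigr)^{\frac12}}_{L^p}
\end{equation}
for finite families $(f_i)$ in $L^p(\Omega;H)$. We need this for $H=\Cdb$ and $H=\ell^2$.

A set $F$ of operators on $L^p(\Omega)$ is $R$-bounded if $\Edb\norm{\sum_i\varepsilon_iA_ix_i}^2\lesssim\Edb\norm{\sum_i\varepsilon_ix_i}^2$ for finite families $(A_i)$ in $F$ and $(x_i)$ in $L^p(\Omega)$. By the above, this amounts to a uniform estimate
\begin{equation}\label{2R}
\Bignorm{\Bigl(\sum_i\vert A_ix_i\vert^2\Bigr)^{\frac12}}_{L^p}\,\lesssim\,
\Bignorm{\Bigl(\sum_i\vert x_i\vert^2\Bigr)^{\frac12}}_{L^p}.
\end{equation}
By duality, (\ref{2R}) is in turn equivalent to
\begin{equation}\label{2Rdual}
\Bigl\vert\sum_i\langle A_ix_i,y_i\rangle\Bigr\vert\,\lesssim\,
\Bignorm{\Bigl(\sum_i\vert x_i\vert^2\Bigr)^{\frac12}}_{L^p}
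\Bignorm{\Bigl(\sum_i\vert y_i\vert^2\Bigr)^{\frac12}}_{L^{p'}}.
\end{equation}
It is immediate from (\ref{2R}) that the sum and the product of two $R$-bounded sets are $R$-bounded, and from (\ref{2Rdual}) that $R$-boundedness passes to adjoints.

Given a bounded operator $T$ on $L^p(\Omega)$, we keep the notation $D_k=T^k(I-T)$ and put
\[
F_0=\{T^n\,:\,n\geq0\},\qquad F_1=\{(n+1)D_n\,:\,n\geq0\}.
\]
One calls $T$ a Ritt operator if $F_0$ and $F_1$ are bounded, and an $R$-Ritt operator if they are $R$-bounded. The adjoint of an $R$-Ritt operator is therefore $R$-Ritt.

\section{Square functions and the $R$-Ritt property}

For $x\in L^p(\Omega)$ and $y\in L^{p'}(\Omega)$, consider the functions
\[
G(x)=\Bigl(\sum_{k\geq0}(k+1)\vert D_kx\vert^2\Bigr)^{\frac12},\qquad
G_*(y)=\Bigl(\sum_{k\geq0}(k+1)\vert D_k^*y\vert^2\Bigr)^{\frac12}.
\]
Their norms in $L^p(\Omega)$ and $L^{p'}(\Omega)$ are $\norm{x}_{T,1}$ and $\norm{y}_{T^*,1}$.

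\begin{proposition}\label{3Ritt}
Let $T$ be a bounded operator on $L^p(\Omega)$ satisfying (\ref{1SFE}). Then $T$ is $R$-Ritt, and $T^n$ converges in the weak operator topology to a bounded operator $P$.
\end{proposition}

\begin{proof}
Let $x\in L^p(\Omega)$, $y\in L^{p'}(\Omega)$ and set $a_k=\langle (D_k-D_{k+1})x,y\rangle=\langle T^k(I-T)^2x,y\rangle$. Then $a_{2k}=\langle D_kx,D_k^*y\rangle$ and $a_{2k+1}=\langle D_{k+1}x,D_k^*y\rangle$. The Cauchy--Schwarz inequality, applied pointwise to the even terms and to the odd terms, gives
\[
\sum_{k\geq0}(k+1)\vert a_k\vert\,\leq\,4\int_\Omega G(x)G_*(y)\,d\mu\,<\infty.
\]
By (\ref{1SFE}) we have $\norm{D_n}\lesssim(n+1)^{-1/2}\to0$, so $\langle D_nx,y\rangle=\sum_{k\geq n}a_k$. Hence both $(n+1)\vert\langle D_nx,y\rangle\vert$ and $\sum_{n}\vert\langle D_nx,y\rangle\vert$ are at most $\sum_k(k+1)\vert a_k\vert$. Since $I-T^n=D_0+\cdots+D_{n-1}$, it follows that
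\begin{equation}\label{3Dom}
\vert\langle Ax,y\rangle\vert\,\leq\,4\int_\Omega G(x)G_*(y)\,d\mu,\qquad A\in F:=(I-F_0)\cup F_1,
\end{equation}
and that $\langle T^nx,y\rangle$ converges. The limit is a bounded bilinear form by (\ref{3Dom}) and (\ref{1SFE}), so it equals $\langle Px,y\rangle$ for a bounded operator $P$ on $L^p(\Omega)$.

For finite families $(A_i)$ in $F$, $(x_i)$ in $L^p(\Omega)$ and $(y_i)$ in $L^{p'}(\Omega)$, (\ref{3Dom}) yields
\[
\Bigl\vert\sum_i\langle A_ix_i,y_i\rangle\Bigr\vert\,\leq\,4\,
\Bignorm{\Bigl(\sum_iG(x_i)^2\Bigr)^{\frac12}}_{L^p}
\Bignorm{\Bigl(\sum_iG_*(y_i)^2\Bigr)^{\frac12}}_{L^{p'}}.
\]
The linear map $V\colon x\mapsto(\sqrt{k+1}\,D_kx)_{k\geq 0}$ is bounded from $L^p(\Omega)$ into $L^p(\Omega;\ell^2)$, and $\norm{Vx}_{\ell^2}=G(x)$ pointwise. Two applications of (\ref{2Kh}) give
\[
\Bignorm{\Bigl(\sum_iG(x_i)^2\Bigr)^{\frac12}}^p_{L^p}
\approx\Edb\,\Bignorm{V\Bigl(\sum_i\varepsilon_ix_i\Bigr)}^p_{L^p(\Omega;\ell^2)}
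\lesssim\Edb\,\Bignorm{\sum_i\varepsilon_ix_i}^p_{L^p}
\approx\Bignorm{\Bigl(\sum_i\vert x_i\vert^2\Bigr)^{\frac12}}^p_{L^p}.
\]
The same holds for $G_*$ on $L^{p'}(\Omega)$. Thus $F$ satisfies (\ref{2Rdual}), and so $F_0$ and $F_1$ are $R$-bounded.
\end{proof}

We turn to a sufficient condition for a square function estimate. The rational function $\psi_m$ of (\ref{1Factor}) has its only pole at $1+\frac1m$, so $\psi_m(T)$ is defined whenever $T$ is power bounded.

\begin{proposition}\label{3Dyadic}
Let $T$ be an $R$-Ritt operator on $L^p(\Omega)$, and suppose that
\begin{equation}\label{3Signs}
\sup\Bigl\{\Bignorm{\sum_{j=0}^N\epsilon_j\,\psi_{2^j}(T)}\,:\,N\geq0,\ \epsilon_j=\pm1\Bigr\}\,<\infty.
\end{equation}
Then $\norm{x}_{T,1}\lesssim\norm{x}_{L^p}$ for $x\in L^p(\Omega)$.
\end{proposition}

\begin{proof}
The nonnegative integers are partitioned by the blocks
\[
\Lambda_j=\{k\,:\,2m-2\leq k<4m-2\},\qquad m=2^j,\ j\geq0.
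\]
For $k\in\Lambda_j$ and $m=2^j$, set
\[
M_k\,=\,T^{k-2m+2}\bigl(T^{m-1}+mD_{m-1}\bigr)^2\,=\,T^k\bigl(I+m(I-T)\bigr)^2.
\]
The first expression shows that all the $M_k$ lie in the $R$-bounded set $F_0(F_0+F_1)(F_0+F_1)$. The second shows that $D_k=2^{-j}M_k\psi_{2^j}(T)$, which is (\ref{1Factor}). Moreover $\Lambda_j$ has $2m$ elements, each with $k+1\leq4m$, so that $\sum_{k\in\Lambda_j}(k+1)4^{-j}\leq8$. By (\ref{2R}), for any $N\geq0$,
\begin{align*}
\Bignorm{\Bigl(\sum_{j=0}^N\sum_{k\in\Lambda_j}(k+1)\vert D_kx\vert^2\Bigr)^{\frac12}}_{L^p}
&\lesssim\,\Bignorm{\Bigl(\sum_{j=0}^N\sum_{k\in\Lambda_j}(k+1)4^{-j}\,\vert\psi_{2^j}(T)x\vert^2\Bigr)^{\frac12}}_{L^p}\\
&\leq\,\sqrt8\;\Bignorm{\Bigl(\sum_{j=0}^N\vert\psi_{2^j}(T)x\vert^2\Bigr)^{\frac12}}_{L^p}.
\end{align*}
By (\ref{2Kh}) and (\ref{3Signs}), the last norm is $\lesssim\norm{x}_{L^p}$, uniformly in $N$. Now let $N\to\infty$.
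\end{proof}

\section{Loose dilations}

The terminology of this section is that of \cite{ALM}.

\begin{definition}\label{4Loose}
A loose dilation of a bounded operator $T$ on $L^p(\Omega)$ consists of a measure space $\widetilde\Omega$, an invertible operator $U$ on $L^p(\widetilde\Omega)$ with $\sup_{n\in\Zdb}\norm{U^n}<\infty$, and bounded maps $J\colon L^p(\Omega)\to L^p(\widetilde\Omega)$ and $Q\colon L^p(\widetilde\Omega)\to L^p(\Omega)$, such that $T^n=QU^nJ$ for all $n\geq0$.
\end{definition}

\begin{proposition}\label{4Dilation}
Any bounded operator $T$ on $L^p(\Omega)$ satisfying (\ref{1SFE}) has a loose dilation, in which $U$ is a positive invertible isometry.
\end{proposition}

\begin{proof}
Let $\Omega_0=\{-1,1\}^{\Zdb^2}$ with its uniform product probability, and let $\varepsilon_{i,j}$ be the coordinate functions. Put $\widetilde\Omega=\Omega_0\times\Omega$, so that $L^p(\widetilde\Omega)=L^p(\Omega_0;L^p(\Omega))$. (Here $\mu$ need not be $\sigma$-finite, as every function in $L^p$ vanishes off a $\sigma$-finite set.) The shift $(u_{i,j})\mapsto(u_{i-1,j})$ is a measure preserving bijection of $\Omega_0$. Composition with it is a positive invertible isometry $U$ of $L^p(\widetilde\Omega)$, with
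\[
U(1\otimes x)=1\otimes x,\qquad U(\varepsilon_{i,j}\otimes x)=\varepsilon_{i-1,j}\otimes x.
\]

Let $P$ be given by Proposition \ref{3Ritt}. For $x\in L^p(\Omega)$ and $y\in L^{p'}(\Omega)$, define
\[
Jx=1\otimes Px+\sum_{i,j\geq0}\varepsilon_{i,j}\otimes D_{i+j}(I+T)^2x,\qquad
Ky=1\otimes y+\sum_{i,j\geq0}\varepsilon_{i,j}\otimes D^*_{i+j}y.
\]
There are $k+1$ pairs $(i,j)$ with $i+j=k$, whence (\ref{1Count}) and its analogue for $T^*$. By (\ref{1SFE}), (\ref{2Kh}) and dominated convergence, the two series therefore converge unconditionally, and they define bounded maps $J\colon L^p(\Omega)\to L^p(\widetilde\Omega)$ and $K\colon L^{p'}(\Omega)\to L^{p'}(\widetilde\Omega)$. Set $Q=K^*$.

Let $n\geq0$. For $i,j\geq0$, the coefficient of $\varepsilon_{i,j}$ in $U^nJx$ is $D_{n+i+j}(I+T)^2x$. Since $1$ and the $\varepsilon_{i,j}$ are orthonormal, we obtain
\[
\langle QU^nJx,y\rangle\,=\,\langle U^nJx,Ky\rangle\,=\,\langle Px,y\rangle+\sum_{i,j\geq0}\bigl\langle T^{n+2i+2j}(I-T^2)^2x,y\bigr\rangle.
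\]
The double series converges unconditionally, hence absolutely, and it telescopes twice. As $T^k(I-T^2)=D_k(I+T)\to0$, the sum over $j$ is $\langle T^{n+2i}(I-T^2)x,y\rangle$. As $T^k\to P$ weakly, the sum of these numbers over $i$ is $\langle(T^n-P)x,y\rangle$. Therefore $QU^nJ=T^n$.
\end{proof}

Let $S\colon(t_k)\mapsto(t_{k-1})$ be the shift on $\ell^p_\Zdb$. If $\varphi(z)=\sum_{k\geq0}c_kz^k$ is holomorphic in a neighbourhood of $\overline\Ddb$, then $\varphi(S)=\sum_kc_kS^k$ is the Fourier multiplier with symbol $\varphi_{\vert\Tdb}$. Its operator norm on $\ell^p_\Zdb$ is denoted by $\norm{\varphi}_p$.

The Marcinkiewicz multiplier theorem for $\Zdb$ (see \cite[Chapter 8]{EG} or \cite[Thm.~4.3]{B}) bounds the norm of a multiplier on $\ell^p_\Zdb$ by a constant depending only on $p$, times the sum of the supremum of the symbol and of its largest variation over the arcs $\{e^{it}:2^{-j-1}\pi\leq\pm t\leq2^{-j}\pi\}$, $j\geq0$. Since $\vert1-e^{it}\vert\geq\frac2\pi\vert t\vert$ for $\vert t\vert\leq\pi$, it gives
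\begin{equation}\label{4Marci}
\norm{\varphi}_p\,\leq\,C_p\,\sup_{z\in\Tdb}\bigl(\vert\varphi(z)\vert+\vert1-z\vert\,\vert\varphi'(z)\vert\bigr).
\end{equation}

\begin{definition}\label{4Ppb}
A bounded operator $T$ on $L^p(\Omega)$ is $p$-polynomially bounded if, for some constant $C$, all polynomials $\varphi$ satisfy $\norm{\varphi(T)}\leq C\norm{\varphi}_p$.
\end{definition}

The next statement is the transference principle of Coifman and Weiss \cite{CW}. We include the usual proof.

\begin{proposition}\label{4Transfer}
An operator on $L^p(\Omega)$ with a loose dilation is $p$-polynomially bounded.
\end{proposition}

\begin{proof}
Let $T,U,J,Q$ be as in Definition \ref{4Loose}, let $c=\sup_{n\in\Zdb}\norm{U^n}$ and let $\varphi(z)=\sum_{k=0}^dc_kz^k$. Given $f\in L^p(\widetilde\Omega)$ and $N\geq1$, put $f_n=U^{-n}f$ for $-d\leq n<N$, and $f_n=0$ otherwise. For $0\leq n<N$ we have $\varphi(U)f=U^n\sum_kc_kf_{n-k}$. Applying $\varphi(S)$ at each point of $\widetilde\Omega$ and integrating, we find
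\[
N\norm{\varphi(U)f}^p\leq c^p\sum_{n\in\Zdb}\Bignorm{\sum_kc_kf_{n-k}}^p
\leq c^p\norm{\varphi}_p^p\sum_{n\in\Zdb}\norm{f_n}^p\leq c^{2p}\norm{\varphi}_p^p\,(N+d)\norm{f}^p.
\]
Letting $N\to\infty$ gives $\norm{\varphi(U)}\leq c^2\norm{\varphi}_p$, and it remains to note that $\varphi(T)=Q\varphi(U)J$.
\end{proof}

\begin{proposition}\label{4Signs}
Any $p$-polynomially bounded operator $T$ on $L^p(\Omega)$ satisfies (\ref{3Signs}).
\end{proposition}

\begin{proof}
Since $\norm{z^n}_p=1$, the operator $T$ is power bounded. Passing to the limit in Taylor series, we see that $\norm{\varphi(T)}\leq C\norm{\varphi}_p$ remains true when $\varphi$ is holomorphic in a neighbourhood of $\overline\Ddb$. We apply this to $\varphi=\sum_{j=0}^N\epsilon_j\psi_{2^j}$.

Let $z\in\Tdb\setminus\{1\}$ and $s=m(1-z)$. Then ${\rm Re}\,s\geq0$, so $\vert1+s\vert$ is at least as large as each of $1$, $\vert s\vert$ and $\vert1-s\vert$. Consequently
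\[
\vert\psi_m(z)\vert=\frac{\vert s\vert}{\vert1+s\vert^2}\leq\min\{\vert s\vert,\vert s\vert^{-1}\},\qquad
\vert1-z\vert\,\vert\psi_m'(z)\vert=\frac{\vert s\vert\,\vert1-s\vert}{\vert1+s\vert^3}\leq\vert\psi_m(z)\vert.
\]
For any $r>0$, summing two geometric series gives $\sum_{j\in\Zdb}\min\{2^jr,(2^jr)^{-1}\}\leq4$. Thus $\vert\varphi(z)\vert\leq4$ and $\vert1-z\vert\,\vert\varphi'(z)\vert\leq4$ on $\Tdb$. By (\ref{4Marci}), $\norm{\varphi(T)}\leq8CC_p$.
\end{proof}

We can now prove \cite[Thm.~4.8]{ALM}. It is stated there for Ritt operators, an assumption that we do not need.

\begin{theorem}\label{4Main}
Let $1<p<\infty$. For a bounded operator $T$ on $L^p(\Omega)$, the following three conditions are equivalent.
\begin{enumerate}
\item[(i)] The estimates $\norm{x}_{T,1}\lesssim\norm{x}_{L^p}$ and $\norm{y}_{T^*,1}\lesssim\norm{y}_{L^{p'}}$ hold for all $x\in L^p(\Omega)$ and $y\in L^{p'}(\Omega)$.
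\item[(ii)] $T$ is $R$-Ritt and has a loose dilation.
\item[(iii)] $T$ is $R$-Ritt and $p$-polynomially bounded.
\end{enumerate}
In this case, the operator $U$ in the dilation can be chosen to be a positive invertible isometry.
\end{theorem}

\begin{proof}
Propositions \ref{3Ritt} and \ref{4Dilation} show that (i) implies (ii) and the last assertion. Proposition \ref{4Transfer} shows that (ii) implies (iii).

Suppose that (iii) holds. Then $T$ satisfies (\ref{3Signs}) by Proposition \ref{4Signs}. Taking adjoints, we see that $T^*$ is an $R$-Ritt operator on $L^{p'}(\Omega)$ which satisfies (\ref{3Signs}) as well. Proposition \ref{3Dyadic}, applied to $T$ and then to $T^*$ with $p'$ in place of $p$, gives (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFL} C. Arhancet, S. Fackler, and C. Le Merdy, {\it Isometric dilations and $H^\infty$ calculus for bounded analytic semigroups and Ritt operators}, Trans. Amer. Math. Soc. 369 (2017), 6899--6933.

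\bibitem{ALM} C. Arhancet and C. Le Merdy, {\it Dilation of Ritt operators on $L^p$-spaces}, Israel J. Math. 201 (2014), 373--414; arXiv:1106.1513.

\bibitem{Ar} O. Arrigoni, {\it Square functions for commuting families of Ritt operators}, arXiv:2009.02270.

\bibitem{B} S. Blunck, {\it Maximal regularity of discrete and continuous time evolution equations}, Studia Math. 146 (2001), 157--176.

\bibitem{CW} R. R. Coifman and G. Weiss, {\it Transference methods in analysis}, CBMS 31, Amer. Math. Soc., 1977.

\bibitem{DJT} J. Diestel, H. Jarchow, and A. Tonge, {\it Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem{EG} R. E. Edwards and G. I. Gaudry, {\it Littlewood--Paley and multiplier theory}, Springer, 1977.

\bibitem{FW} A. M. Fr\"ohlich and L. Weis, {\it $H^\infty$ calculus and dilations}, Bull. Soc. Math. France 134 (2006), 487--508.

\bibitem{H} B. H. Haak, {\it Remarks on Ritt operators, their $H^\infty$ functional calculus and associated square function estimates}, arXiv:2303.03022.

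\bibitem{KP} N. J. Kalton and P. Portal, {\it Remarks on $\ell_1$ and $\ell_\infty$-maximal regularity for power-bounded operators}, J. Aust. Math. Soc. 84 (2008), 345--365.

\bibitem{KW} N. J. Kalton and L. Weis, {\it The $H^\infty$-calculus and sums of closed operators}, Math. Ann. 321 (2001), 319--345.

\bibitem{LM1} C. Le Merdy, {\it On square functions associated to sectorial operators}, Bull. Soc. Math. France 132 (2004), 137--156.

\bibitem{LM} C. Le Merdy, {\it $H^\infty$ functional calculus and square function estimates for Ritt operators}, Rev. Mat. Iberoam. 30 (2014), 1149--1190.

\bibitem{LMR} C. Le Merdy and M. N. Reshmi, {\it Connecting $H^\infty$-functional calculus and isometric dilations for commuting families of Ritt$_E$ operators}, arXiv:2606.28214.

\end{thebibliography}
\end{document}
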